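\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Corol}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newtheorem*{Ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cut}{cut}

\title[Jordan algebras and Jack factorizations]{Jordan algebras and the Jack deformation of factorizations by a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goulden and Jackson deformed the number of transitive factorizations with three given cycle types into a polynomial in a parameter $b$. They conjectured that its coefficients are nonnegative. We study the case where one type is a hook and the other two are arbitrary. This case governs multiplication by a cycle in the Jack deformation of the Ivanov--Kerov algebra.

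In every genus, we give closed formulas for the linear and the subleading coefficients and prove that both are nonnegative. This establishes the conjecture for hooks in Euler genus $5$, the first case left open by Thibon. From Euler genus $6$ on, the middle coefficients remain out of reach.

The main tool is an exact graph expansion of the Goulden--Jackson series, attached to a Jordan algebra or superalgebra. We apply it to the spin factors and to a four-dimensional superalgebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Counting factorizations}
Given three partitions of $n$, one can count the triples of permutations that have these cycle types, multiply to the identity and act transitively. The dependence on $n$ is organized by the algebra of partial permutations of Ivanov and Kerov \cite{IK}.

F\'eray \cite{Fer} introduced Jucys--Murphy elements in this algebra. He used them to explain a symmetry of transitive star factorizations and to reprove the formula of Goulden and Jackson \cite{GJ09} that counts them. The leading term of the $(k-1)$-th power sum of these elements is the class of $k$-cycles, and the classes of cycles generate the invariant subalgebra. Multiplication by a cycle is therefore the basic operation of the theory. This article is about its Jack deformation.

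\subsubsection{The $b$-conjecture}
Throughout, $\alpha$ is the Jack parameter, $b=\alpha-1$ and $\theta=1/\alpha$. We write $J_\kappa$, $P_\kappa$, $Q_\kappa$ for the usual normalizations of Jack functions, and $j_\kappa=\langle J_\kappa,J_\kappa\rangle_\alpha$; see \cite[VI.10]{Mac}. For a sequence $r=(r_1,r_2,\dots)$, we let $J_\kappa(r)$ be the value of $J_\kappa$ at $p_d=r_d$, and we put $r_\nu=\prod_i r_{\nu_i}$.

Goulden and Jackson \cite{GJ96} define coefficients $h_{\lambda\mu\nu}$ by
\[
\T(x,y,r)=\sum_\kappa\frac{J_\kappa(x)J_\kappa(y)J_\kappa(r)}{j_\kappa},\qquad
\alpha\log\T=\sum_{n\ge1}\frac1n\sum_{\lambda,\mu,\nu\vdash n}h_{\lambda\mu\nu}\,p_\lambda(x)\,p_\mu(y)\,r_\nu .
\]
At $b=0$, the number $h_{\lambda\mu\nu}$ is the count of transitive triples divided by $(n-1)!$, that is, a number of rooted orientable bipartite maps. At $b=1$, it counts rooted bipartite maps, orientable or not, of Euler genus
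\[
g=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\]
The \emph{$b$-conjecture} predicts that $h_{\lambda\mu\nu}\in\mathbb N[b]$. It also asks for a statistic on maps that realizes the coefficients, which we do not discuss.

Do\l{}\k{e}ga and F\'eray \cite[Theorem 1.2]{DF} proved that $h_{\lambda\mu\nu}$ is a polynomial in $b$ of degree at most $g$; it vanishes if $g<0$. The duality $\alpha\mapsto1/\alpha$ of Jack functions gives $h_{\lambda\mu\nu}(\alpha)=(-\alpha)^g\,h_{\lambda\mu\nu}(1/\alpha)$. Hence one can write uniquely
\begin{equation}\label{eq:ai}
h_{\lambda\mu\nu}=\sum_{0\le i\le g/2}a_i\,b^{g-2i}\alpha^i .
\end{equation}
Here $a_0$ and $a_1$ are the coefficients of $b^g$ and $b^{g-1}$. The last one, $a_{\lfloor g/2\rfloor}$, is the constant term if $g$ is even and the coefficient of $b$ if $g$ is odd. Mozgovoy \cite[Theorems 3.9 and 3.10]{Moz} proved that the $a_i$ are integers. His refined $b$-conjecture states that they are nonnegative.

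\subsubsection{The case of a hook}
Let $\Delta_k$ be the operator on symmetric functions whose eigenvalue on $J_\kappa$ is the Jack character of a $k$-cycle. Up to positive factors, the coefficients of its normally ordered form are the $h_{\lambda\mu\nu}$ with $\nu=(k,1^{n-k})$; see \cite[Section 3.1]{Thi}. The following is known about them.
\begin{itemize}
\item For $k=n$, Do\l{}\k{e}ga \cite{Dol} computed $a_0$ and settled the case $g\le4$. Chapuy and Do\l{}\k{e}ga \cite{CD} then proved $b$-positivity for $k=n$ in every genus.
\item For arbitrary hooks, Thibon \cite{Thi} proved $b$-positivity for $g\le4$, by interpolating graph weights between $\alpha=0,1,2$. He also verified it for all $k\le9$, and for $k=10$ except when $\ell(\lambda)=\ell(\mu)=3$.
\end{itemize}
For $g=5$, Thibon observed that the problem comes down to the signs of the coefficients of $b$ and $b^4$. The three classical values of $\alpha$ do not determine these two numbers.

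\subsection{Content of this article}

\subsubsection{Results}
We determine these two signs in every genus. From now on, $2\le k\le n$, the partitions $\lambda,\mu\vdash n$ are arbitrary, and
\[
\nu=(k,1^{n-k}),\qquad g=k+1-\ell(\lambda)-\ell(\mu)\ge0 .
\]

\begin{Th}\label{th:sign}
In every genus, the coefficients $a_0$, $a_1$ and $a_{\lfloor g/2\rfloor}$ of $h_{\lambda\mu\nu}$ are nonnegative.
\end{Th}

For $g\le5$ there are no other coefficients. With the integrality theorem quoted above, we obtain the following.

\begin{Corol}\label{cor}
The refined $b$-conjecture holds for every triple that contains a hook and has Euler genus at most $5$.
\end{Corol}

The case missing from Thibon's verification for $k=10$ has $g=5$. So the corollary completes his proof that $\Delta_{10}$ is $b$-positive.

Theorem \ref{th:sign} comes from explicit formulas. Let $\M$ be the set of triples $(\sigma,\pi,w)$ such that:
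\begin{itemize}
\item $\sigma,\pi\in S_k$ generate a transitive subgroup;
\item $w$ is a function from $\{1,\dots,k\}$ to the positive integers, whose sums over the cycles of $\sigma$ (resp.\ $\pi$) are the parts of $\lambda$ (resp.\ $\mu$).
\end{itemize}
Such a triple has an underlying connected bipartite graph $G$. Its vertices are the cycles of $\sigma$ and of $\pi$, and its edges are $1,\dots,k$. Its cycle rank is $g$. We attach two numbers to $G$.
\begin{itemize}
\item Choose uniformly a set of edges in which every vertex has even degree. At each vertex, choose uniformly a pairing of the selected edges. This splits the set into closed trails. Let $\gamma(G)$ be the expected number of trails.
\item Give the vertices independent variables $U_v$, uniform on $[-\frac12,\frac12]$. Put $U_e=U_i+U_j$ for an edge $e$ with ends $i,j$, and $U^F=\prod_{e\notin F}U_e$. With $d_v$ the degree of $v$, let
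\[
\beta(G)=\E\bigg[\sum_v\Big(\frac{d_v}2-1\Big)U_v\sum_TU^T+\sum_F\Big(\frac{\cut(F)}2-1\Big)U^F\bigg].
\]
Here $T$ runs over spanning trees and $F$ over spanning forests with two components. The number $\cut(F)$ counts the edges joining these components.
\end{itemize}

\begin{Th}\label{th:formula}
One has
\begin{align}
a_0&=\frac n{k!}\,|\M|,\label{eq:a0}\\
a_1&=\frac n{k!}\sum_{\M}\big(g-2\gamma(G)\big)&&\text{if } g\ge2,\label{eq:a1}\\
a_{(g-1)/2}&=\frac n{k!}\sum_{\M}\big(\one_{\cyc(\sigma\pi)=2}+\beta(G)\big)&&\text{if $g$ is odd,}\label{eq:alast}
\end{align}
where $\cyc$ is the number of cycles. Every summand is nonnegative.
\end{Th}

Formula \eqref{eq:a0} is already contained in \cite{Dol} for $k=n$ and in \cite{Thi} in general. The new ones are \eqref{eq:a1} and \eqref{eq:alast}. The proof of \eqref{eq:alast} also gives an inequality valid for all $\alpha\ge1$.

\begin{Th}\label{th:ineq}
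Let $m_1(\rho)$ be the number of parts of $\rho$ equal to $1$. In every genus and for every real $\alpha\ge1$,
\[
\sum_{\rho\vdash k}(1-\alpha)^{\ell(\rho)-1}\binom{n-k+m_1(\rho)}{m_1(\rho)}\,h_{\lambda,\mu,\rho\cup1^{n-k}}\ \ge\ 0 .
\]
\end{Th}

These results fall short of the $b$-conjecture, even for hooks. For $g\ge6$, we do not prove that the coefficients $a_i$ with $2\le i<\lfloor g/2\rfloor$ are nonnegative.

\subsubsection{Tools}
Matrix integrals give graph expansions of $\T$ for $\alpha\in\{\frac12,1,2\}$ only. We show that very little of the matrix structure is needed. It is enough to have a determinant and a random element of rank one whose Laplace transform is a power of that determinant. The proof uses only the fact that an operator which is triangular for the dominance order, and whose adjoint is too, is diagonal on Jack functions.

Two families provide this structure for infinitely many values of $\alpha$. The spin factors, which are the Euclidean Jordan algebras of rank two \cite{FK}, give the expansion of $h_{\lambda\mu\nu}$ to first order at $\alpha=\infty$. The Jordan superalgebras $D_t$ \cite{Kac} give it to first order at $\alpha=1$.

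Jack functions are known to arise from these algebras in rank two and in rank $(1|1)$; see \cite{FK,SSS}. What we add is that the same algebras produce operators on Jack functions in arbitrarily many variables. Sums over edge-weighted graphs appear in \cite{Thi} as insertion series. The cancellation of cycles in paragraph \ref{sub:forest} is the usual fermionic mechanism behind the matrix-tree theorem. See \cite{BZ} for a related use of that theorem for one-face maps.

\subsection{Outline of the paper}
Section \ref{sec:models} defines the models, proves the graph expansion and constructs the four examples that we need. Section \ref{sec:hooks} evaluates the graph weights and proves the theorems.

\section{Graph expansions from Jordan algebras}\label{sec:models}

\subsection{Models}
In this section $\alpha$ is a positive real number. Vector spaces may be $\mathbb Z/2$-graded. In that case the odd coordinates of a point anticommute, all polynomials and forms considered are even, and tensors are contracted with the usual sign rule.

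\begin{Def}
A \emph{model of rank $u$} consists of:
\begin{itemize}
\item a finite-dimensional space $V$ with a nondegenerate symmetric bilinear form $(\cdot,\cdot)$ and a vector $I$;
\item homogeneous polynomials $T_d$ on $V$, of degree $d\ge1$, such that $T_1(X)=(I,X)$ and $T_d(I)=u$;
\item a point $A$ of $V$ with coordinates in a supercommutative algebra, and an even linear form $\E$ on this algebra with $\E(1)=1$.
\end{itemize}
We put $\det(I-X)=\exp\big(-\sum_{d\ge1}T_d(X)/d\big)$ and require, as identities of formal series:
\begin{itemize}
\item[(M1)] $\E\,e^{(A,X)}=\det(I-X)^{-\theta}$;
\item[(M2)] $\det(I-X-zA)$ is an affine function of the scalar $z$.
\end{itemize}
\end{Def}

In the examples $V$ is a Jordan (super)algebra and $T_d(X)=\tr X^d$, but the product plays no role in the proofs. Independent copies of $A$ are defined by taking tensor products.

Let $S_d$ be the symmetric multilinear form with $S_d(X,\dots,X)=T_d(X)$. For a graph $G$, we place $S_{d_v}$ at each vertex $v$ and contract along the edges with the inverse of the bilinear form. The resulting number is denoted by $\V(G)$.

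\subsection{A diagonal kernel}
Let $A_i$ and $B_j$ be independent copies of $A$. For finite alphabets $x$ and $y$, set
\[
q_{ij}=\frac{x_iy_j}{1-x_iy_j},\qquad
K(x,y)=\prod_{i,j}(1-x_iy_j)^{-\theta}\ \E\exp\Big(\alpha t\sum_{i,j}q_{ij}\,(A_i,B_j)\Big).
\]
This series is symmetric in each alphabet and stable when a variable is set to $0$. It therefore defines a series in symmetric functions of $x$ and of $y$. It is also invariant under the exchange of $x$ and $y$.

\begin{Prop}\label{prop:kernel}
One has $K(x,y)=\T(x,y,r)$ for $r_d=\delta_{d,1}+u\,t^d$.
\end{Prop}

\begin{proof}
We first take the expectation over the $B_j$. By (M1),
\[
K=\E\prod_jR(y_j)^{-\theta},\qquad
R(z)=\prod_i(1-x_iz)\cdot\det\Big(I-\alpha t\sum_i\frac{x_iz}{1-x_iz}\,A_i\Big).
\]
By (M2), the determinant is affine in each of the quantities $x_iz/(1-x_iz)$. Hence $R$ is affine in each $x_iz$. So we can write
\[
R(z)=\sum_S(-z)^{|S|}\,c_S\prod_{i\in S}x_i ,
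\]
where the $c_S$ are even, depend only on $t$ and the $A_i$, and satisfy $c_\emptyset=1$. Let $\varphi$ be the algebra morphism on symmetric functions given by
\[
\varphi(e_m)=\sum_{|S|=m}c_S\prod_{i\in S}x_i .
\]
The Cauchy identity for Jack functions gives
\begin{equation}\label{eq:cauchy}
K=\E\exp\Big(\theta\sum_{d\ge1}\frac{\varphi(p_d)\,p_d(y)}d\Big)=\sum_\kappa\E\big[\varphi(P_\kappa)\big]\,Q_\kappa(y).
\end{equation}

The function $P_\kappa$ is a linear combination of the $e_{\rho'}$ with $\rho\le\kappa$ in dominance order. The exponent of any monomial in $\varphi(e_{\rho'})$ is the vector of column sums of a $0$--$1$ matrix with row sums $\rho'$. Once sorted, it is dominated by $\rho$. Thus the symmetric polynomial $\E[\varphi(P_\kappa)]$ lies in the span of the $P_\rho(x)$ with $\rho\le\kappa$.

It follows that $P_\rho(x)Q_\kappa(y)$ occurs in $K$ only if $\rho\le\kappa$. Exchanging $x$ and $y$, it occurs only if $\kappa\le\rho$. Therefore
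\[
K=\sum_\kappa f_\kappa\,\frac{J_\kappa(x)J_\kappa(y)}{j_\kappa}
\]
for some scalars $f_\kappa$.

To identify them, specialize $p_d(y)=\delta_{d,1}$, which sends every $J_\kappa(y)$ to $1$. The coefficient of $z$ in $R$ gives
\[
\varphi(p_1)=\sum_ix_i\big(1+\alpha t\,(I,A_i)\big).
\]
By \eqref{eq:cauchy} and (M1), the series $K$ becomes
\[
e^{\theta p_1(x)}\prod_i\det(I-tx_iI)^{-\theta}
=\exp\Big(\theta\sum_{d\ge1}\frac{r_d\,p_d(x)}d\Big)
=\sum_\kappa\frac{J_\kappa(x)J_\kappa(r)}{j_\kappa}.
\]
Hence $f_\kappa=J_\kappa(r)$.
\end{proof}

\subsection{The expansion}
Let $H(u)$ be the coefficient of $t^kp_\lambda(x)p_\mu(y)$ in $\alpha\log\T(x,y,r)$, for $r_d=\delta_{d,1}+u\,t^d$. By the definition of the Goulden--Jackson coefficients,
\begin{equation}\label{eq:H}
H(u)=\sum_{f\ge1}u^fH_f,\qquad
H_f=\frac1n\sum_{\substack{\rho\vdash k\\ \ell(\rho)=f}}\binom{n-k+m_1(\rho)}{m_1(\rho)}\,h_{\lambda,\mu,\rho\cup1^{n-k}} .
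\end{equation}
In particular $H_1=h_{\lambda\mu\nu}/n$. The triples occurring in $H_f$ have Euler genus $g+1-f$, so
\begin{equation}\label{eq:deg}
\deg_\alpha H_f\le g+1-f .
\end{equation}

\begin{Prop}\label{prop:graph}
For any model of rank $u$,
\[
H(u)=\frac{\alpha^g}{k!}\sum_{\M}\V(G).
\]
\end{Prop}

\begin{proof}
The coefficient of $t^k$ in the expectation defining $K$ is
\[
\frac{\alpha^k}{k!}\sum_{i_1,\dots,i_k}\ \sum_{j_1,\dots,j_k}\ \prod_{e=1}^kq_{i_ej_e}\cdot\E\prod_{e=1}^k(A_{i_e},B_{j_e}).
\]
By (M1), the cumulant of order $d$ of $A$ is the tensor $\theta\,(d-1)!\,S_d$. Mixed cumulants of independent copies vanish.

We apply the moment-cumulant formula to the $A$'s and to the $B$'s. This gives a sum over two set partitions of $\{1,\dots,k\}$, with $e\mapsto i_e$ constant on the blocks of the first and $e\mapsto j_e$ constant on the blocks of the second. The factors $(d-1)!$ count cyclic orders on the blocks. So the coefficient equals
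\[
\frac{\alpha^k}{k!}\sum_{\sigma,\pi\in S_k}\theta^{\cyc(\sigma)+\cyc(\pi)}\,\V(G)\sum_{i,j}\prod_{e=1}^kq_{i_ej_e},
\]
where $i$ is constant on the cycles of $\sigma$ and $j$ on those of $\pi$.

The summand is multiplicative over the components of $G$. Taking the logarithm therefore keeps exactly the transitive pairs. Now expand $q_{ij}=\sum_{w\ge1}(x_iy_j)^w$. The inner sum becomes a sum over weight functions $w$, in which each cycle contributes the power sum indexed by its total weight.

The prefactor of $K$ does not depend on $t$, so Proposition \ref{prop:kernel} applies. The total exponent of $\alpha$ is $1+k-\ell(\lambda)-\ell(\mu)=g$.
\end{proof}

\subsection{Four examples}

\subsubsection{The real line}\label{ex:line}
Take $V=\R$ and $T_d(X)=X^d$, and let $A$ be a Gamma variable of shape $\theta$. This is a model of rank $1$ for every $\alpha$, and $\V(G)=1$. Thus
\begin{equation}\label{eq:H1}
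H(1)=\frac{\alpha^g}{k!}\,|\M| .
\end{equation}

\subsubsection{Hermitian matrices}
Let $\alpha=1$. Take the space of $u\times u$ Hermitian matrices, with $(X,Y)=\tr XY$ and $T_d(X)=\tr X^d$. Let $A=vv^*$ for a standard complex Gaussian vector $v$. This is a model of rank $u$.

The form $S_d$ is the average, over cyclic orders, of the trace of a product. Contracting the traces taken along $\sigma$ with those taken along $\pi$ gives $u^{\cyc(\sigma\pi)}$. Since this holds for every positive integer $u$,
\begin{equation}\label{eq:alpha1}
H_f\big|_{b=0}=\frac1{k!}\,\#\{(\sigma,\pi,w)\in\M:\ \cyc(\sigma\pi)=f\}.
\end{equation}

\subsubsection{Spin factors}\label{ex:spin}
Suppose that $2\theta$ is a positive integer. Take $V=\R\oplus\R^{2\theta+1}$, with points $X=(c,v)$, and set
\[
I=(1,0),\qquad (X,X')=2(cc'+v\cdot v'),\qquad T_d(X)=(c+|v|)^d+(c-|v|)^d .
\]
Then $\det(I-X)=(1-c)^2-|v|^2$. Let $A=\frac a2(1,\omega)$, where $a$ is a Gamma variable of shape $2\theta$ and $\omega$ is an independent uniform unit vector. Since $A$ is isotropic for the quadratic form $c^2-|v|^2$, property (M2) holds.

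Write $(z)_j$ for the rising factorial. We have $\E(\omega\cdot v)^{2j}=|v|^{2j}(\frac12)_j/(\theta+\frac12)_j$ and $(2\theta)_{2j}=4^j(\theta)_j(\theta+\frac12)_j$. Hence
\[
\E\,e^{(A,X)}=\E(1-c-\omega\cdot v)^{-2\theta}
=\sum_{j\ge0}\frac{(\theta)_j}{j!}\frac{|v|^{2j}}{(1-c)^{2\theta+2j}}
=\det(I-X)^{-\theta}.
\]
This is (M1), so we have a model of rank $2$.

\subsubsection{A four-dimensional superalgebra}\label{ex:super}
Let $\alpha$ be arbitrary. A point is $X=(m_1,m_2,\xi,\eta)$, with $m_1,m_2$ even and $\xi,\eta$ odd. Set $I=(1,1,0,0)$ and
\begin{align*}
(X,X')&=m_1m_1'-\alpha m_2m_2'+\xi\eta'+\xi'\eta,\\
T_d(X)&=m_1^d-\alpha m_2^d+d\,\xi\eta\sum_{i+j=d-2}m_1^im_2^j .
\end{align*}
These are the traces of powers in the superalgebra $D_{-\theta}$. We have $T_d(I)=-b$, and since $(\xi\eta)^2=0$,
\begin{equation}\label{eq:sdet}
\det(I-X)=(1-m_2)^{-\alpha}\Big(1-m_1-\frac{\xi\eta}{1-m_2}\Big).
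\end{equation}

Let $a$ be an even variable and $\psi,\chi$ two odd ones. Put $A=a\,(1,-\theta\psi\chi,\psi,\chi)$. Define $\E$ by
\[
\E[a^j]=(\theta)_j,\qquad \E[a^{j+1}\psi\chi]=-(\theta)_j\qquad(j\ge0),
\]
and by $0$ on the other monomials.

\begin{Lem}
These data form a model of rank $-b$.
\end{Lem}

\begin{proof}
We have $(A,X)=a(m_1+\psi\chi m_2+\psi\eta+\xi\chi)$, so
\[
e^{(A,X)}=e^{am_1}\big(1+a\psi\chi m_2+a(\psi\eta+\xi\chi)-a^2\psi\chi\xi\eta\big).
\]
Its expectation is $(1-m_1)^{-\theta}(1-m_2)+\theta\,\xi\eta\,(1-m_1)^{-\theta-1}$. By \eqref{eq:sdet}, this is $\det(I-X)^{-\theta}$, which proves (M1).

For (M2), absorb $a$ into $z$ and put $c=1-m_2$. Replacing $X$ by $X+zA$ in \eqref{eq:sdet} gives
\[
c^{-\alpha}\Big(1-\frac{z\psi\chi}c\Big)
\Big(1-m_1-z-\frac{(\xi+z\psi)(\eta+z\chi)}c+\frac{\theta z\,\xi\eta\psi\chi}{c^2}\Big).
\]
The two terms in $z^2$ are $\pm c^{-\alpha-1}\psi\chi$, and they cancel. The term in $z^3$ is a multiple of $(\psi\chi)^2=0$.
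\end{proof}

\section{Hooks}\label{sec:hooks}

\subsection{The two highest coefficients}
In the spin factor of paragraph \ref{ex:spin},
\[
T_d=2\sum_j\binom d{2j}c^{d-2j}|v|^{2j}.
\]
So $S_d$ is twice a sum over the even subsets of its arguments. The arguments outside the subset contribute their coordinate $c$. Those inside are paired by scalar products, and we average over the pairings.

After contraction, the selected edges form a set in which every vertex has even degree. There are $2^g$ such sets. Each vertex contributes $2$, each edge $\frac12$, and each closed trail the dimension $1+2\theta$. Therefore
\[
\V(G)=2\,\E\big[(1+2\theta)^N\big],
\]
where $N$ is the random number of trails in the definition of $\gamma(G)$. Proposition \ref{prop:graph} gives
\begin{equation}\label{eq:H2}
\frac{H(2)}{2\alpha^g}=\frac1{k!}\sum_\M\E\big[(1+2\theta)^N\big].
\end{equation}
Both sides are polynomials in $\theta$, by \eqref{eq:deg}. They agree whenever $2\theta$ is a positive integer, so they are equal.

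By \eqref{eq:deg} again, $\alpha^{-g}H_f=O(\theta^{f-1})$ as $\theta\to0$. Write
\[
\alpha^{-g}H_1=c_0+c_1\theta+O(\theta^2),\qquad \alpha^{-g}H_2=c_2\theta+O(\theta^2).
\]
Equations \eqref{eq:H1} and \eqref{eq:H2} give
\[
c_0=\frac{|\M|}{k!},\qquad c_1+c_2=0,\qquad c_1+2c_2=\frac2{k!}\sum_\M\gamma(G).
\]
On the other hand, \eqref{eq:ai} gives $\alpha^{-g}h_{\lambda\mu\nu}=a_0+(a_1-ga_0)\theta+O(\theta^2)$. Since $h_{\lambda\mu\nu}=nH_1$, formulas \eqref{eq:a0} and \eqref{eq:a1} follow.

To see that $2\gamma(G)\le g$, fix a spanning tree. The trails are edge-disjoint, and each contains an edge outside the tree. Each of the $g$ edges outside the tree is selected with probability $\frac12$. Hence $\E N\le g/2$.

\subsection{A sum over forests}\label{sub:forest}
We now evaluate $\V(G)$ in the model of paragraph \ref{ex:super}. Give each edge $e$ of a connected graph $G$ a variable $\zeta_e$, and define
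\[
Z_G=\sum_F(-1)^{c(F)-1}\prod_{e\in F}e^{\zeta_e}\prod_{e\notin F}2\sinh\zeta_e .
\]
The sum is over all spanning forests, and $c(F)$ is the number of components.

\begin{Prop}\label{prop:forest}
Let $\alpha>1$ and $L=\frac12\log\alpha$. Let $G$ be a connected loopless graph with $k$ edges and cycle rank $g$. Then $W(G):=\alpha^g\,\V(G)/(-b)$ is given by
\begin{equation}\label{eq:W}
W(G)=\frac{\alpha^{g/2}}{(2\sinh L)^{k+1}}\int Z_G\,\prod_v e^{(d_v/2-1)z_v}\,dz_v .
\end{equation}
Here each $z_v$ ranges over $[-L,L]$, and $\zeta_e=(z_i+z_j)/2$ for an edge with ends $i,j$.
\end{Prop}

\begin{proof}
For $s\in[0,1]$, set $M_s=sm_1+(1-s)m_2$ and $l_s=1+bs$. Set also $D=m_1-m_2$. Integrating the derivative of $\alpha M_s^d/l_s$ over $[0,1]$ gives $m_1^d-\alpha m_2^d$. It follows that
\[
T_d=\alpha\int_0^1\Big(-\frac b{l_s^2}M_s^d+\frac d{l_s}DM_s^{d-1}+\theta\,d(d-1)\,\xi\eta\,M_s^{d-2}\Big)\,ds .
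\]
Polarize this identity. Each vertex $v$ then carries a factor $\alpha$ and a variable $s_v$; we write $l_v=l_{s_v}$. The vertex makes one of three choices.
\begin{enumerate}
\item It is a \emph{root}, with weight $-b/l_v^2$.
\item It \emph{points} along one incident edge, with weight $1/l_v$, and puts the linear form $D$ on that edge.
\item It joins two incident edges by the odd part of the bilinear form, with weight $\theta$.
\end{enumerate}
In all cases it puts $M_{s_v}$ on its other edges. The contractions of these linear forms are
\[
\langle M_s,M_{s'}\rangle=\theta\,\frac{l_sl_{s'}-\alpha}b,\qquad
\langle D,M_s\rangle=\theta\,l_s,\qquad
\langle D,D\rangle=\theta\,b .
\]

The vertices making the third choice must form disjoint cycles of $G$. Such a cycle, of length $m$, has weight $-2\theta^m$, because the odd part of $V$ has superdimension $-2$. The same cycle can instead be a directed cycle of pointers, in two ways, each of weight $\prod_v l_v^{-1}\theta l_v=\theta^m$. The linear forms on the edges outside the cycle are the same in the three cases. So these three terms cancel, and only configurations without cycles remain.

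In such a configuration the pointed edges form a spanning forest $F$. Each tree of $F$ contains either exactly one root, or exactly one edge pointed from both ends, and all pointers lead to it. Leave aside one factor $\theta$ per edge. Then the tree has weight $-b\prod_vl_v^{\deg_F(v)-2}$ in the first case, and the opposite weight in the second. A tree has one more vertex than it has edges, so its total weight is $-b\prod_vl_v^{\deg_F(v)-2}$.

If $G$ has $p$ vertices, the factors left aside multiply to $\alpha^{p}\theta^k=\alpha^{1-g}$. Hence
\[
W(G)=\alpha\int\sum_F(-b)^{c(F)-1}\prod_vl_v^{\deg_F(v)-2}\prod_{e=ij\notin F}\frac{l_il_j-\alpha}b\ \prod_vds_v .
\]

Finally, substitute $l_v=\sqrt\alpha\,e^{z_v}$. Then $ds_v=l_v\,dz_v/b$ and $l_il_j-\alpha=\alpha\,e^{\zeta_e}\,2\sinh\zeta_e$. Since $|F|=p-c(F)$, every forest gets the same constant
\[
\alpha^{1+k-p/2}\,b^{-k-1}=\alpha^{g/2}(2\sinh L)^{-k-1}.
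\]
As $\sum_e\zeta_e=\sum_vd_vz_v/2$, we obtain \eqref{eq:W}.
\end{proof}

\subsection{Removing the signs}
Call a power series \emph{positive} if all its coefficients are nonnegative.

\begin{Lem}\label{lem:Z}
Let $G$ be a connected graph, with loops allowed. Then $Z_G$ is the product of $\prod_{e\text{ bridge}}e^{-\zeta_e}$ and a positive series in the variables of the other edges.
\end{Lem}

\begin{proof}
If $G$ is the union of two connected subgraphs that share exactly one vertex, then $Z_G$ is the product of their series. A single bridge gives $e^\zeta-2\sinh\zeta=e^{-\zeta}$, and a single loop gives $2\sinh\zeta$. We may therefore contract the bridges and remove the loops. It remains to show that $Z_G$ is positive when $G$ is bridgeless, which we do by induction on the number of edges.

For an edge $f$ that is neither a loop nor a bridge,
\begin{equation}\label{eq:dc}
Z_G=e^{\zeta_f}Z_{G/f}+2\sinh(\zeta_f)\,Z_{G\setminus f}.
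\end{equation}
The graph $G/f$ is bridgeless. If $G\setminus f$ is bridgeless too, we are done.

Otherwise $G\setminus f$ has a bridge $e$, with sides $G_1$ and $G_2$. Then
\[
Z_{G\setminus f}=e^{-\zeta_e}Z_{G_1}Z_{G_2},\qquad
Z_{G/f}=e^{\zeta_e}Z'+2\sinh(\zeta_e)\,Z_{G_1}Z_{G_2},
\]
where $Z'=0$ if $e$ is a loop of $G/f$, and $Z'=Z_{G/f/e}$ otherwise. We have
\[
e^{\zeta_f}\sinh\zeta_e+e^{-\zeta_e}\sinh\zeta_f=\sinh(\zeta_e+\zeta_f).
\]
So \eqref{eq:dc} says that $Z_G$ is obtained from $Z_{G/f}$ by replacing $\zeta_e$ with $\zeta_e+\zeta_f$. This substitution preserves positivity.
\end{proof}

\begin{Prop}\label{prop:pos}
The integral in \eqref{eq:W} is an entire function of $L$ with a positive Taylor series. In particular $W(G)\ge0$ for $\alpha>1$. If $g$ is odd, then
\[
W(G)=\beta(G)\,b+O(b^2)\qquad\text{and}\qquad\beta(G)\ge0 .
\]
\end{Prop}

\begin{proof}
Let $d'_v$ be the number of edges at $v$ that are not bridges. This number is either $0$ or at least $2$. By Lemma \ref{lem:Z}, the integrand equals $\prod_ve^{(d'_v/2-1)z_v}$ times a positive series in those $z_v$ for which $d'_v\ge2$.

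A vertex with $d'_v=0$ contributes the separate factor $\int_{-L}^Le^{-z}dz=2\sinh L$, which is a positive series. For the other vertices the exponent $d'_v/2-1$ is nonnegative, so the remaining integrand is a positive series. The integral of a monomial over a cube centred at the origin is a nonnegative multiple of a power of $L$. This proves the first two claims.

Now put $z_v=2LU_v$, so that $\zeta_e=LU_e$. A forest with $c$ components omits $g+c-1$ edges. The integrand is therefore $(2L)^g$ times
\[
\sum_TU^T+2L\bigg(\sum_v\Big(\frac{d_v}2-1\Big)U_v\sum_TU^T+\frac12\sum_T\sum_{e\in T}U_eU^T-\sum_FU^F\bigg)+O(L^2),
\]
where $T$ runs over spanning trees and $F$ over spanning forests with two components. Deleting $e$ from $T$ shows that
\[
\sum_T\sum_{e\in T}U_eU^T=\sum_F\cut(F)\,U^F .
\]

If $g$ is odd, then $\E\,U^T=0$ by symmetry. The cube has volume $(2L)^{k+1-g}$, so the integral is
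\[
(2L)^{k+2}\beta(G)+O(L^{k+3}).
\]
By the first claim, $\beta(G)\ge0$. Since $2L=b+O(b^2)$, the expansion of $W(G)$ follows.
\end{proof}

\subsection{Proofs of the theorems}
Apply Proposition \ref{prop:graph} to the model of paragraph \ref{ex:super}. For $\alpha>1$, it gives
\begin{equation}\label{eq:Hb}
\sum_{f\ge1}(-b)^{f-1}H_f=\frac1{k!}\sum_\M W(G).
\end{equation}
The right-hand side is nonnegative by Proposition \ref{prop:pos}. In view of \eqref{eq:H}, this proves Theorem \ref{th:ineq}; the case $\alpha=1$ follows by continuity.

Suppose that $g$ is odd, and compare the coefficients of $b$ in \eqref{eq:Hb}. We get
\[
[b]\,H_1=H_2\big|_{b=0}+\frac1{k!}\sum_\M\beta(G).
\]
The left-hand side is $a_{(g-1)/2}/n$, and \eqref{eq:alpha1} evaluates the first term on the right. This is \eqref{eq:alast}. Its summands are nonnegative by Proposition \ref{prop:pos}, and the proof of Theorem \ref{th:formula} is complete.

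If $g$ is even, then $a_{g/2}=nH_1|_{b=0}$, which is nonnegative by \eqref{eq:alpha1}. Together with Theorem \ref{th:formula}, this proves Theorem \ref{th:sign} and Corollary \ref{cor}. \qed

\begin{Ex}
Let $\lambda=\mu=\nu=(6)$, so that $g=5$. Then $|\M|=120^2$, and $G$ always consists of six parallel edges.

The even edge sets of sizes $2$, $4$ and $6$ carry on average $1$, $\frac43$ and $\frac{23}{15}$ trails. Hence
\[
\gamma(G)=\tfrac1{32}\big(15+15\cdot\tfrac43+\tfrac{23}{15}\big)=\tfrac{137}{120}.
\]
Next, $\beta(G)=14\,\E(U_1+U_2)^6=\frac12$. For a fixed $6$-cycle $\sigma$, there are $84$ cycles $\pi$ of length $6$ with $\cyc(\sigma\pi)=2$. Theorem \ref{th:formula} gives
\[
h_{(6),(6),(6)}=120\,b^5+326\,b^3\alpha+144\,b\,\alpha^2 .
\]
\end{Ex}

\begin{Rem}
For $g=6$ and $g=7$, only $a_2$ is missing. It is determined by the three other coefficients and the count of maps at $b=1$. That expression involves a subtraction, and we have not been able to show that it is nonnegative.
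\end{Rem}

\end{document}
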